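\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A chaotic cavity with two non-ideal leads]{Transmission eigenvalues of a chaotic cavity with two non-ideal leads: exact distribution and hard edge transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a chaotic cavity with broken time-reversal symmetry, attached to two leads through arbitrary tunnel barriers. The joint distribution of its transmission eigenvalues was known when one lead is ideal. We determine it, with all correlation functions, when neither lead is ideal. The eigenvalues form a mixture of determinantal processes with a double integral kernel, and the average over the mixture can be computed exactly. For leads of equal width with equivalent channels the process is Pfaffian. As the number $N$ of channels grows, we prove a phase transition at the hard edge $T=1$ with an explicit threshold. The three regimes are Bessel statistics on the scale $N^{-2}$, a critical kernel on the scale $N^{-3/2}$, and a gap of order one.
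\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Let $n\le N$, let $S_0$ be Haar distributed on $U(n+N)$, and let $\Gamma=\diag(\Gamma^L_1,\dots,\Gamma^L_n,\Gamma^R_1,\dots,\Gamma^R_N)$ have entries in $(0,1]$. With $\gamma=(1-\Gamma)^{1/2}$, the object of this paper is the unitary matrix
\begin{equation}\label{model}
S=-\gamma+\Gamma^{1/2}S_0(1-\gamma S_0)^{-1}\Gamma^{1/2}.
\end{equation}
Its density with respect to Haar measure is the Poisson kernel, proportional to $|\det(1+\gamma S)|^{-2(n+N)}$; see \cite{MPS,Br}. Let $t$ be the lower left $N\times n$ block of $S$. We want the joint law of the eigenvalues $T_1,\dots,T_n$ of $t^*t$, and the behaviour of the largest of them as $N\to\infty$.

The matrix $S$ is the standard model for scattering by a chaotic quantum dot in a magnetic field \cite{Bee}. The left and right leads carry $n$ and $N$ channels, and each channel enters the dot through a barrier with tunnel probability $\Gamma^L_l$ or $\Gamma^R_l$. A lead is \emph{ideal} if all its tunnel probabilities equal $1$. The \emph{transmission eigenvalues} $T_j$ determine the conductance, the shot noise and the full counting statistics.

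For two ideal leads the $T_j$ form a Jacobi ensemble. Brouwer and Beenakker \cite{BB94} treated non-ideal leads with one channel each, and supersymmetry gives integral formulas for low order averages \cite{IWZ}. Vidal and Kanzieper \cite{VK} found the joint density for any number of channels when one lead is ideal, and Jarosz, Vidal and Kanzieper \cite{JVK} extended this to the other Dyson classes. The lack of a general formula is pointed out in \cite{VV}, and the exact joint densities surveyed in the recent review \cite[Sect.~3.4]{FS} still require one ideal lead. To our knowledge the case of two non-ideal leads with many channels has remained open. We solve it here for the unitary class \eqref{model}.

For large $N$, the mean density of the $T_j$ is predicted by diagrammatic expansions \cite{BB96} and by circuit theory. Nazarov \cite{Na} found that a barrier can destroy the \emph{open channels} of a conductor, that is, the eigenvalues near $T=1$. For a cavity with two uniform barriers this transition was studied at the level of the mean density in \cite{MS}. We prove it for general barriers and identify the local statistics.

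Our method comes from Liu's work on products of two coupled random matrices \cite{Liu}. There a source matrix turns the singular values into a biorthogonal ensemble whose Gram matrix is, up to a factor, polynomial in the source parameters $a_l$. Lagrange interpolation inverts the Gram matrix, and the kernel becomes a double integral containing
\[
\frac1{u-v}\prod_l\frac{u-a_l}{v-a_l},
\]
from which the hard edge transitions are read off. Kernels of this shape also occur in \cite{BBP,DF}. The method handles one source, whereas \eqref{model} has two, and we add two observations. First, both barriers can be moved to the same side of the cavity, where they merge into one random source. Second, the minors of the interpolation map are spherical functions on $U(N,N)$, so their averages over this source factorize.

A type A analogue of the second observation underlies the work of Gorin and Sun \cite{GS}. Expansions in Legendre functions were used for disordered wires by Frahm \cite{Fr} and Rejaei \cite{Re}. Invariant pseudo-unitary ensembles, with applications to wires, are the subject of recent work of Wang and Wolfs \cite{WW}.

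The results are stated in the next subsection. In Sect.~\ref{s2} we merge the barriers and derive the Pfaffian density. Sect.~\ref{s3} contains the double integral and the general correlation functions, and Sect.~\ref{s4} the hard edge limits. Sect.~\ref{s5} discusses the limiting kernels.

\subsection{Main results}
We use the variables $x_j=(1-T_j)/T_j\in[0,\infty)$ and write $\Delta(x)=\prod_{i<j}(x_j-x_i)$. Let
\[
P_\nu(x)={}_2F_1(-\nu,\nu+1;1;-x),\qquad h(\nu)=\frac{(N+\nu)!\,(N-1-\nu)!}{N!^2}.
\]
Here $P_\nu(x)$ is the Legendre function at $1+2x$, and $z!$ is the gamma function at $z+1$. For $s\ge0$ put $\nu(s)=-\frac12+is$ and $d\varpi(s)=2s\tanh(\pi s)\,ds$. For a finite list $\Gamma$ of numbers in $[0,1]$ and an integer $m\geq0$ define
\begin{equation}\label{Lam}
\Lambda_{m,s}(\Gamma)=\frac{(2m+1)\cosh\pi s}{\pi}\int_0^1\!dp\int_0^\infty\!dq\,\frac{P_m(p-1)P_{\nu(s)}(q)}{p+q}\Big(1-\prod_l\frac{1-p\Gamma_l}{1+q\Gamma_l}\Big).
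\end{equation}
We shall see that $\sum_m\Lambda_{m,s}(\Gamma)P_m$ is the polynomial interpolating $P_{\nu(s)}$ at the points $1/\Gamma_l-1$. For an ideal lead with $N$ channels and $m<N$, \eqref{Lam} equals
\begin{equation}\label{Lam0}
\Lambda^0_{m,s}=\prod_{0\le j<N,\ j\ne m}\frac{\nu(s)(\nu(s)+1)-j(j+1)}{m(m+1)-j(j+1)}.
\end{equation}

\begin{theorem}\label{tcorr}
For all $n\le N$, all tunnel probabilities and $1\le k\le n$, the $k$-point correlation function of $x_1,\dots,x_n$ is
\begin{multline}\label{corr}
\rho_k(x_1,\dots,x_k)=\frac1{k!}\sum_{0\le m_1<\dots<m_k<n}\int_{(0,\infty)^k}\det[P_{m_i}(x_j)]\,\det[P_{\nu(s_i)}(x_j)]\\
\times\frac{\det[\Lambda_{m_i,s_j}(\Gamma^L)]\,\det[\Lambda_{m_i,s_j}(\Gamma^R)]}{\det[\Lambda^0_{m_i,s_j}]}\prod_{i=1}^k\frac{h(\nu(s_i))}{h(m_i)}\,d\varpi(s_i),
\end{multline}
where all determinants are $k\times k$. In particular the joint density is $\rho_n/n!$.
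\end{theorem}

The dimension of the integral is $k$, whatever the number of channels. For equivalent channels there is a closed form. It involves
\begin{equation}\label{W}
W_\alpha(x,y)=\big((1+x)(1+y)\big)^\alpha\,{}_2F_1\Big(-\alpha,-\alpha;1;\frac{xy}{(1+x)(1+y)}\Big).
\end{equation}
The function $W_N$ is a polynomial, and Euler's transformation gives $W_{-N-1}(x,y)=W_N(x,y)/(1+x+y)^{2N+1}$.

\begin{theorem}\label{tpf}
Let $n=N$, and let $\Gamma^L_l=1-\gamma_L^2$ and $\Gamma^R_l=1-\gamma_R^2$ for all $l$, with $0<\gamma_L,\gamma_R<1$. Put $\beta=(1-\gamma_L^2)(1-\gamma_R^2)$ and
\begin{gather*}
w(x,\theta)=W_{-N-1}\big(x,\ (\gamma_L^2+\gamma_R^2+2\gamma_L\gamma_R\cos\theta)/\beta\big),\\
D(x,y)=\frac1{2\pi^2}\int_0^\pi\!\!\int_0^\pi\frac{1-\cos\theta\cos\theta'}{\cos\theta'-\cos\theta}\big(w(x,\theta)w(y,\theta')-w(y,\theta)w(x,\theta')\big)\,d\theta\,d\theta'.
\end{gather*}
For even $N$ the joint density of the $x_j$ is
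\begin{equation}\label{pf}
\frac{(\beta/(\gamma_L\gamma_R))^{N(N-1)/2}}{N!\prod_{m<N}h(m)}\ \Delta(x)\,\Pf[D(x_i,x_j)]_{i,j=1}^N.
\end{equation}
For odd $N$ the same holds after bordering the matrix by a last column with entries $\pi^{-1}\int_0^\pi w(x_i,\theta)\,d\theta$ and the corresponding last row.
\end{theorem}

A density of the form determinant times Pfaffian defines a Pfaffian point process \cite{Ra}. Thus the second barrier makes the process Pfaffian although the symmetry class is unitary.

Both theorems rest on the following description. Pad $\Gamma^L$ with $N-n$ zeros, regard $\Gamma^L,\Gamma^R$ as $N\times N$ diagonal matrices, and put $\gamma_X=(1-\Gamma^X)^{1/2}$ for $X\in\{L,R\}$. For independent Haar matrices $U,V\in U(N)$ let
\begin{equation}\label{tt}
\tilde t=(\Gamma^R)^{1/2}(U+\gamma_LV\gamma_R)^{-1}(\Gamma^L)^{1/2}.
\end{equation}
This is the transmission matrix of the two barriers with no cavity between them, only random mixing of the channels. It has rank $n$. Let $\tilde\Gamma_1,\dots,\tilde\Gamma_n$ be the non-zero eigenvalues of $\tilde t^*\tilde t$, and $a_l=1/\tilde\Gamma_l-1$.

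\begin{theorem}\label{tker}
The law of $\{x_j\}$ is the average over $a=(a_1,\dots,a_n)$ of the determinantal process on $[0,\infty)$ with kernel
\begin{multline}\label{ker}
K_a(x,y)=N^2\int_{\min(c,0)}^0W_{N-1}(x,u)W_{-N-1}(y,u)\,du\\
+\frac{N^2}{2\pi i}\int_{-1}^0du\int_{c-i\infty}^{c+i\infty}dv\,\frac{W_{N-1}(x,u)W_{-N-1}(y,v)}{v-u}\prod_{l=1}^n\frac{u-a_l}{v-a_l},
\end{multline}
where $c$ is any number with $-1<c<\min_la_l$.
\end{theorem}

Now let $N\to\infty$. We assume that $n\ge\epsilon N$ and that all $n+N$ tunnel probabilities are at least $\epsilon$, for some fixed $\epsilon>0$. We also assume that, after padding,
\begin{equation}\label{ass}
\frac1N\sum_{l=1}^N\delta_{\Gamma^X_l}\to\mu_X\quad\text{weakly},\qquad X\in\{L,R\}.
\end{equation}
Put
\[
g_X=\int T\,d\mu_X(T),\qquad b_X=\int\frac{T}{1-T}\,d\mu_X(T)\in(g_X,\infty].
\]
If $g_L<b_R$ and $g_R<b_L$, then by monotonicity the equation
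\begin{equation}\label{bal}
\int\frac{T\,d\mu_L}{1-yT}=\int\frac{T\,d\mu_R}{1-(1-y)T}
\end{equation}
has a unique root $y\in(0,1)$. Let $I_*$ be $\sqrt{y(1-y)}$ times the common value of the two sides. Otherwise $g_A\ge b_B$ for exactly one ordering $(A,B)$ of $(L,R)$. In that case we also assume
\begin{equation}\label{noout}
\supp\mu_B\subset[0,1),\qquad \max_{l\le N}\operatorname{dist}(\Gamma^X_l,\supp\mu_X)\to0\quad(X=L,R).
\end{equation}
The limiting kernels are
\begin{align*}
K_{\rm Bes}(\xi,\eta)&=\int_0^1J_0(2\sqrt{r\xi})J_0(2\sqrt{r\eta})\,dr,\\
K_{\rm crit}(\tau;\xi,\eta)&=\frac1{2\pi i}\int_{-\infty}^0\!du\int_{1-i\infty}^{1+i\infty}\!dv\,\frac{{}_0F_1(1;\xi u)\,{}_0F_1(1;\eta v)}{v-u}\,e^{\tau(v-u)+(v^2-u^2)/2}.
\end{align*}

\begin{theorem}[Hard edge limits]\label{thard}
Under these assumptions the following hold.
\begin{itemize}
\item[(i)] If $g_L<b_R$ and $g_R<b_L$, then $\{I_*^2N^2x_j\}$ converges in distribution to the determinantal process with kernel $K_{\rm Bes}$.
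\item[(ii)] Let $g_A=b_B$, and put $\varkappa=\int T(1-T)^{-2}d\mu_B-\int T(1-T)\,d\mu_A>0$. If
\[
\frac1{\sqrt{\varkappa N}}\Big(\sum_l\frac{\Gamma^B_l}{1-\Gamma^B_l}-\sum_l\Gamma^A_l\Big)\to\tau\in\mathbb R,
\]
then $\{g_A^2\varkappa^{-1/2}N^{3/2}x_j\}$ converges in distribution to the determinantal process with kernel $K_{\rm crit}(\tau;\cdot,\cdot)$.
\item[(iii)] If $g_A>b_B$, there is $x_0>0$ such that $\PP(\min_jx_j\le x_0)\to0$.
\end{itemize}
\end{theorem}

\begin{remark}
We do not treat time-reversal invariant cavities. We expect the same thresholds and the same powers of $N$ there, but the determinantal formulas used below are not available.
\end{remark}

\section{Series composition with a cavity}\label{s2}

\subsection{Merging the barriers}
We recall the transfer matrix formalism \cite[Sect.~I.C]{Bee}. A scatterer with $N$ channels on each side and invertible transmission block has a transfer matrix in $U(N,N)$. Placing scatterers in series multiplies their transfer matrices. With $\mathcal K=U(N)\times U(N)$, the transfer matrices with transmission eigenvalues $T$ form the double coset $\mathcal KM(T)\mathcal K$, where
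\[
M(T)=\begin{pmatrix}\cosh\kappa&\sinh\kappa\\ \sinh\kappa&\cosh\kappa\end{pmatrix},\qquad\cosh^2\kappa=T^{-1}.
\]
The two upper blocks of such a matrix have squared singular values $1/T_j$ and $1/T_j-1$.

\begin{prop}\label{pmerge}
The $T_j$ have the same law as for a cavity with $n$ and $N$ channels whose right lead is ideal and whose left lead has the random tunnel probabilities $\tilde\Gamma_1,\dots,\tilde\Gamma_n$, independent of the cavity.
\end{prop}

\begin{proof}
\textbf{Step 1: $n=N$.} Formula \eqref{model} describes the left barrier, the cavity and the right barrier in series. The law $m_0$ of the transfer matrix of $S_0$ is bi-invariant under $\mathcal K$. Let $m_X$ be the uniform measure on $\mathcal KM(\Gamma^X)\mathcal K$. Then the $T_j$ are the transmission eigenvalues under $m_L*m_0*m_R$.

The map $M\mapsto M^*$ reverses products and preserves every double coset, so it fixes every bi-invariant measure. Hence such measures commute under convolution (Gelfand's argument), and $m_L*m_0*m_R=(m_L*m_R)*m_0$. The measure $m_L*m_R$ is bi-invariant, and its double coset is distributed as that of $M(\Gamma^L)\diag(U,V)M(\Gamma^R)$. The upper blocks of this product are
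\begin{equation}\label{blocks}
(\Gamma^L)^{-\frac12}(U+\gamma_LV\gamma_R)(\Gamma^R)^{-\frac12},\qquad(\Gamma^L)^{-\frac12}(U\gamma_R+\gamma_LV)(\Gamma^R)^{-\frac12}.
\end{equation}
The first is $\tilde t^{-1}$, which proves the claim.

\textbf{Step 2: $n<N$.} Apply Step 1 with $\Gamma^L$ padded by $N-n$ entries equal to $\delta$, and let $\delta\to0$. For each $\Gamma\in[0,1]^{2N}$ the matrix $1-\gamma S_0$ is almost surely invertible. So the law of \eqref{model} is continuous in $\Gamma$ on this closed cube. The matrix $\tilde t$ is continuous in $\delta$ because $\|\gamma_R\|<1$.

It remains to identify a cavity in which $N-n$ channels have $\Gamma_l=0$. Write $S_0$ in blocks $S_{ij}$, with index $2$ for those channels. They decouple, and the others are described by \eqref{model} with $S_0$ replaced by $S_{11}+S_{12}(1-S_{22})^{-1}S_{21}$. This matrix is unitary and its law is left invariant, so it is Haar distributed on $U(n+N)$.
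\end{proof}

\subsection{Joint densities}
\begin{lemma}\label{leig}
Let $m\in\{0,\dots,N-1\}$ and $a\ge0$, and let $\nu=m$ or $\nu=\nu(s)$. Then
\[
\int_0^\infty W_{-N-1}(x,a)P_\nu(x)\,dx=h(\nu)P_\nu(a),\qquad N^2\!\int_{-1}^0W_{N-1}(x,u)P_m(u)\,du=\frac{P_m(x)}{h(m)}.
\]
\end{lemma}

\begin{proof}
The binomial series gives
\begin{equation}\label{Wint}
W_\alpha(x,y)=\frac1\pi\int_0^\pi\Big((1+x)(1+y)+xy+2\sqrt{xy(1+x)(1+y)}\cos\theta\Big)^\alpha d\theta
\end{equation}
for $x,y\ge0$, and for all $x,y$ if $\alpha=N-1$. Parametrize a distance $d$ in the hyperbolic plane by $x=\sinh^2(d/2)$. By the cosine rule, $W_\alpha$ is the kernel of convolution with $(1+x)^\alpha$ on radial functions, with respect to $dx$. The $P_\nu$ are the zonal spherical functions, so they are eigenfunctions. For $\alpha=-N-1$ the eigenvalue is $\int_0^\infty(1+x)^{-N-1}P_\nu(x)\,dx$. This equals $h(\nu)$ by Pfaff's transformation and Gauss's sum.

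The same argument on the sphere, with $u=-\sin^2(d/2)$, gives the second identity for $x\in[-1,0]$. Indeed Rodrigues' formula gives $\int_{-1}^0(1+u)^{N-1}P_m(u)\,du=1/(N^2h(m))$. Both sides are polynomials in $x$, so the identity holds for all $x$.
\end{proof}

The theorem of Vidal and Kanzieper \cite{VK} is the following. If the right lead is ideal and the left lead has distinct tunnel probabilities $\tilde\Gamma_l$, then the numbers $R_j=1-T_j$ have joint density proportional to
\[
\Delta(R)\prod_j(1-R_j)^{N-n}\,\det\big[{}_2F_1(N+1,N+1;1;(1-\tilde\Gamma_l)R_j)\big]_{j,l=1}^n.
\]
In the variables $x_j$ and $a_l$ this becomes
\begin{equation}\label{pa}
p_a(x)=\frac1{n!\prod_{m<n}h(m)}\,\frac{\Delta(x)}{\Delta(a)}\det[W_{-N-1}(x_j,a_l)]_{j,l=1}^n.
\end{equation}
The constant follows from Andr\'eief's identity and Lemma \ref{leig}, since $\Delta(x)$ is a multiple of $\det[P_{m}(x_j)]$. By Proposition \ref{pmerge}, the density for two barriers is $\E\,p_a(x)$.

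\begin{proof}[Proof of Theorem \ref{tpf}]
Here $\tilde t=\sqrt\beta\,(U+\gamma_L\gamma_RV)^{-1}$. Hence
\[
a_l=(\gamma_L^2+\gamma_R^2+2\gamma_L\gamma_R\cos\theta_l)/\beta,
\]
where the $\theta_l$ are the eigenphases of $U^*V$. They have density $|\Delta(e^{i\theta})|^2/N!$ with respect to $\prod d\theta_l/2\pi$. Put $z_l=\tan(\theta_l/2)$. Then
\[
\frac{|\Delta(e^{i\theta})|^2}{\Delta(a)}=\Big(\frac\beta{\gamma_L\gamma_R}\Big)^{N(N-1)/2}\prod_{i<j}\varepsilon(\theta_i,\theta_j),\qquad\varepsilon(\theta_i,\theta_j)=\frac{z_i-z_j}{z_i+z_j}.
\]
By Schur's identity the last product is $\Pf[\varepsilon(\theta_i,\theta_j)]$, bordered by ones if $N$ is odd. Schur's identity plays a similar role for another unitary ensemble in \cite{KK}.

Expand the Pfaffian over pairings, and expand $\det[w(x_j,\theta_l)]$ by Laplace's rule along the paired columns. Each factor
\[
\varepsilon(\theta,\theta')=\frac{\sin((\theta-\theta')/2)}{\sin((\theta+\theta')/2)}
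\]
is then multiplied by a $2\times2$ minor that is $O(|\cos\theta-\cos\theta'|)$. So all terms are bounded and can be integrated separately. This is de Bruijn's computation. It gives $N!$ times the Pfaffian with entries
\[
\frac12\iint\varepsilon(\theta,\theta')\big(w(x_i,\theta)w(x_j,\theta')-w(x_j,\theta)w(x_i,\theta')\big)\frac{d\theta\,d\theta'}{4\pi^2},
\]
bordered for odd $N$ as in the statement. Since $w$ is even in $\theta$, we may average $\varepsilon$ over the signs of $\theta$ and $\theta'$. The average is $(1-\cos\theta\cos\theta')/(\cos\theta'-\cos\theta)$, and \eqref{pf} follows.
\end{proof}

\section{Integral formulas for correlation functions}\label{s3}

\begin{proof}[Proof of Theorem \ref{tker}]
Suppose first that the $a_l$ are distinct. Let $\ell_l$ be the polynomials of degree $n-1$ with $\ell_l(a_j)=\delta_{lj}$. Write $\ell_l=\sum_{m<n}c_{lm}P_m$, and put
\[
q_l(x)=N^2\int_{-1}^0W_{N-1}(x,u)\ell_l(u)\,du=\sum_{m<n}c_{lm}\frac{P_m(x)}{h(m)}.
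\]
By Lemma \ref{leig}, $\int_0^\infty q_l(x)W_{-N-1}(x,a_j)\,dx=\ell_l(a_j)=\delta_{lj}$. So the $q_l$ biorthogonalize the ensemble \eqref{pa}. By \cite[Prop.~2.2]{Bo} it is determinantal with kernel
\begin{equation}\label{kersum}
K_a(x,y)=\sum_{l=1}^nq_l(x)W_{-N-1}(y,a_l).
\end{equation}

Fix $u\in(-1,0)$ with $u\ne c$, and consider
\[
v\mapsto\frac{W_{-N-1}(y,v)}{u-v}\prod_l\frac{u-a_l}{v-a_l}.
\]
This is rational and $O(|v|^{-2})$ at infinity. In the half plane $\operatorname{Re}v>c$ it has the residues $\ell_l(u)W_{-N-1}(y,a_l)$ at the $a_l$, and $-W_{-N-1}(y,u)$ at $u$ if $u>c$. The residue theorem turns \eqref{kersum} into \eqref{ker}. The double integral converges absolutely, because $|v-u|^{-1}$ is locally integrable in two real variables. Coinciding $a_l$ are covered by continuity, and Proposition \ref{pmerge} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tcorr}]
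We write $\nu=\nu(s)$ and proceed in three steps.

\textbf{Step 1: Interpolation.} The integral \eqref{Lam} converges absolutely, uniformly in $\Gamma$, because $|P_\nu(q)|\le C(1+q)^{-1/4}$. So $\Lambda_{m,s}$ is continuous on $[0,1]^N$, and it does not change when zeros are appended to $\Gamma$.

Mehler's formula \cite[Sect.~14.20]{DLMF} reads
\[
P_\nu(u)=\frac{\cosh\pi s}\pi\int_0^\infty\frac{P_\nu(q)}{1+q+u}\,dq.
\]
The polynomial of lowest degree interpolating $u\mapsto(1+q+u)^{-1}$ at the points $1/\Gamma_l-1$ is
\[
\frac1{p+q}\Big(1-\prod_l\frac{1-p\Gamma_l}{1+q\Gamma_l}\Big),\qquad p=1+u.
\]
Since $\int_{-1}^0P_mP_{m'}\,du=\delta_{mm'}/(2m+1)$, the number $\Lambda_{m,s}(\Gamma)$ is the coefficient of $P_m$ in the polynomial interpolating $P_\nu$ at these points.

For $\Gamma=(1,\dots,1)$ of length $N$, that polynomial is the Taylor polynomial
\[
\sum_{r<N}\frac{u^r}{r!^2}\prod_{j<r}\big(\nu(\nu+1)-j(j+1)\big).
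\]
It has degree $N-1$ in $\nu(\nu+1)$ and equals $P_m$ at $\nu=m<N$. This proves \eqref{Lam0}. Up to non-zero row and column factors, $[\Lambda^0_{m_i,s_j}]$ is a Cauchy matrix. So it is invertible when the $m_i$ are distinct and the $s_j$ are distinct.

\textbf{Step 2: Factorization.} By the Berezin--Karpelevich formula, proved in \cite{Ho}, the zonal spherical functions of $U(N,N)$ are
\[
\Phi_{\nu_0,\dots,\nu_{N-1}}(\Gamma)=\mathrm{const}\cdot\frac{\det[P_{\nu_i}(y_l)]}{\Delta(y)},\qquad y_l=1/\Gamma_l-1,
\]
normalized to equal $1$ at $y=0$. They satisfy $\E\,\Phi(\tilde\Gamma)=\Phi(\Gamma^L)\Phi(\Gamma^R)$ when $n=N$, and $|\Phi_\nu|\le\Phi_{\operatorname{Re}\nu}$; see \cite[Ch.~IV]{He}.

Take the parameters $(0,1,\dots,N-1)$ with $m_j$ replaced by $\nu(s_j)$ for $j\le k$. By Step 1, $P_{\nu(s_j)}(y_l)=\sum_{m<N}\Lambda_{m,s_j}(\Gamma)P_m(y_l)$. As $\det[P_m(y_l)]$ is a multiple of $\Delta(y)$, we get
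\[
\Phi(\Gamma)=\det[\Lambda_{m_i,s_j}(\Gamma)]\big/\det[\Lambda^0_{m_i,s_j}].
\]
Therefore
\begin{equation}\label{fact}
\E\det[\Lambda_{m_i,s_j}(\tilde\Gamma)]=\frac{\det[\Lambda_{m_i,s_j}(\Gamma^L)]\det[\Lambda_{m_i,s_j}(\Gamma^R)]}{\det[\Lambda^0_{m_i,s_j}]}.
\end{equation}
By continuity this remains true when $\Gamma^L$ is padded with zeros. For $k=1$ the bound $|\Phi_\nu|\le\Phi_{\operatorname{Re}\nu}$ gives, uniformly in $\Gamma\in[0,1]^N$,
\begin{equation}\label{Lbound}
|\Lambda_{m,s}(\Gamma)|\le|\Lambda^0_{m,s}|\,\frac{\Lambda_{m,0}(\Gamma)}{\Lambda^0_{m,0}}\le C_N(1+s)^{2N}.
\end{equation}

\textbf{Step 3: Averaging.} Lemma \ref{leig} and Mehler--Fock inversion \cite[Sect.~14.20]{DLMF} give $W_{-N-1}(y,a_l)=\int h(\nu)P_\nu(y)P_\nu(a_l)\,d\varpi(s)$. Insert this in \eqref{kersum}. Since $\sum_lc_{lm}P_\nu(a_l)=\Lambda_{m,s}(\tilde\Gamma)$,
\[
K_a(x,y)=\sum_{m<n}\int_0^\infty P_m(x)\,\frac{h(\nu)}{h(m)}\,\Lambda_{m,s}(\tilde\Gamma)\,P_\nu(y)\,d\varpi(s).
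\]
We have $|P_\nu(y)|\le1$ and $h(\nu)=O(s^{2N}e^{-\pi s})$. By \eqref{Lbound} the integral converges uniformly in $a$, so the formula also holds for coinciding $a_l$. Expand $\det[K_a(x_i,x_j)]$ by the Cauchy--Binet formula in $m$ and by Andr\'eief's identity in $s$. Taking the expectation by Fubini's theorem and \eqref{fact} gives \eqref{corr}.
\end{proof}

\section{Hard edge limits}\label{s4}

\subsection{A fixed source}
\begin{prop}\label{pfix}
Let $a\in[0,\infty)^n$ be deterministic and depend on $N$. Write $\hat K(\xi,\eta)=\theta_N^{-1}K_a(\xi/\theta_N,\eta/\theta_N)$. The limits below are uniform for bounded $\xi,\eta\ge0$.
\begin{itemize}
\item[(i)] Suppose that $\sum_l(1+c)/(a_l-c)=N$ has a root $c_N\to c_*\in(-1,0)$. If $\theta_N\sim N^2|c_*|/(1+c_*)$, then $\hat K\to K_{\rm Bes}$.
\item[(ii)] Let $\sigma^2=N+\sum_la_l^{-2}$. Suppose that $\min_l a_l\ge\delta_0>0$ and $(\sum_la_l^{-1}-N)/\sigma\to\tau$. If $\theta_N\sim N^2/\sigma$, then $\hat K\to K_{\rm crit}(\tau;\cdot,\cdot)$.
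\item[(iii)] Suppose that $\min_l a_l\ge\delta_0$ and $\sum_la_l^{-1}\le(1-\delta_0)N$. Then there are $x_0,c_0>0$, depending only on $\delta_0$, such that $K_a(x,x)\le e^{-c_0N}$ for $x\le x_0$ and large $N$.
\end{itemize}
\end{prop}

\begin{proof}
Put $f(v)=N\log(1+v)+\sum_l\log(a_l-v)$ and
\[
F_1(x,u)=(1+u)^{-N}W_{N-1}(x,u),\qquad F_2(y,v)=(1+v)^NW_{-N-1}(y,v).
\]
The double integrand in \eqref{ker} is $F_1F_2\,e^{f(u)-f(v)}/(v-u)$. We have $f''\le-N$ on $(-1,0)$, and for real $w$
\begin{equation}\label{vert}
|e^{f(c)-f(c+iw)}|\le\big(1+w^2/(1+c)^2\big)^{-N/2}.
\end{equation}
For $x\geq0$ and $u\in[-1,0]$ the square root in \eqref{Wint} is imaginary, and the base has modulus at most $1+x+u$. Together with the series in \eqref{W} this gives
\begin{equation}\label{bounds}
|W_{N-1}(x,u)|\le(1+x+u)^{N-1},\qquad|F_2(y,v)|\le\frac1{|1+v|}\Big(1-\Big|\frac{yv}{1+v}\Big|^{1/2}\Big)^{-2N-2},
\end{equation}
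the second whenever $|yv|<|1+v|$. The series also shows that
\begin{equation}\label{conf}
(1+u)F_i(x,u)-{}_0F_1\big(1;N^2xu/(1+u)\big)\to0\qquad(i=1,2),
\end{equation}
provided $Nx\to0$ and the argument of ${}_0F_1$ stays bounded.

In Parts (i) and (ii) the choice of $c$ below keeps $(1+c)^{-1}$ and $(a_l+1)/(a_l-c)$ bounded, and $Nx\to0$. For $u\le-1+\delta$, \eqref{bounds} then gives $|F_1e^{f(u)-f(c)}|\le(2\delta)^{N-1}C^N$ with $C$ independent of $\delta$. Fix $\delta$ so small that this range contributes an exponentially small amount. On the remaining range $|F_1|\le\delta^{-1}e^{Nx/\delta}$ is bounded.

For Part (i) take $c=c_N$, so that $f'(c)=0$. Now $y=O(N^{-2})$, so $F_2$ is bounded on the line. The double integral contributes to $\hat K$ at most
\[
C\iint\frac{e^{-N(u-c)^2/2}(1+w^2)^{-N/2}}{|c-u+iw|}\,du\,dw+o(1)=o(1).
\]
In the single integral use \eqref{conf} and substitute $r=N^2|u|/(\theta_N(1+u))$. Since ${}_0F_1(1;-z)=J_0(2\sqrt z)$, the limit is $K_{\rm Bes}$.

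For Part (ii) note that $\sigma^2\asymp N$. Take $c=1/\sigma$, so the single integral is absent, and set $u=\hat u/\sigma$ and $v=\hat v/\sigma$ with $\hat v=1+i\hat w$. We have $f'(0)/\sigma\to-\tau$ and $f''(0)=-\sigma^2$, and $f'''=O(N)$ near $0$. Hence $f(\hat u/\sigma)-f(0)\to-\tau\hat u-\hat u^2/2$ locally uniformly. By \eqref{conf} the integrand converges to that of $K_{\rm crit}$.

For domination, $f''\le-N$ gives $f(u)-f(0)\le C|\hat u|-c_1\hat u^2$. By \eqref{vert} and \eqref{bounds},
\[
|F_2\,e^{f(0)-f(v)}|\le C(1+c_1\hat w^2/N)^{-N/2}\exp\big(C\min(|\hat v|^{1/2},N^{1/4})\big).
\]
For $|\hat w|\le\sqrt N$ this is at most $C\exp(-c_2\hat w^2+C|\hat v|^{1/2})$. Its integral over $|\hat w|>\sqrt N$ tends to $0$. Since $|\hat v-\hat u|\ge1$, dominated convergence applies.

For Part (iii) we have $f'(0)\ge\delta_0N$. Fix a small $c\in(0,\delta_0/2)$ with $f(c)-f(0)\ge\delta_0cN/2$. For $u\in[-1,0]$ and large $N$,
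\[
|F_1e^{f(u)-f(0)}|\le(1+x+u)^{N-1}\prod_l(1-u/a_l)\le e^{Nx}.
\]
On the line $|v|\le|1+v|$. So $K_a(x,x)\le CN^2e^{Nx}(1-\sqrt x)^{-2N-2}e^{-\delta_0cN/2}$, which is exponentially small for small $x$.
\end{proof}

\subsection{The merged barrier}
For a probability measure $\mu$ on $[0,1]$ and $0\le\phi<\pi$ define
\[
I_\mu(\phi)=\frac{\sin\phi}2\int\frac{T\,d\mu(T)}{1-T\sin^2(\phi/2)}.
\]
The next lemma is a rigorous form of the series rule of circuit theory \cite{Na}.

\begin{lemma}\label{lcirc}
Under \eqref{ass}, the empirical measure of the $N$ eigenvalues of $\tilde t^*\tilde t$ converges in probability to a deterministic measure $\tilde\mu$. For each $\phi\in(0,\pi)$ there are $\phi_L,\phi_R\in(0,\phi]$ such that
\begin{equation}\label{circ}
I:=I_{\tilde\mu}(\phi)=I_{\mu_L}(\phi_L)=I_{\mu_R}(\phi_R),\qquad\phi_L+\phi_R=\phi+2\arctan I.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1: Freeness.} Suppose first that all entries of $\Gamma^L$, after padding, are bounded below. Let $H_X=M(\Gamma^X)^2$ and $Q=\diag(U,V)$. The eigenvalues of $H_X$ are $e^{\pm2\kappa_l}$ with $\cosh^{-2}\kappa_l=\Gamma^X_l$. Those of $H_LQH_RQ^*$ are related to $\tilde\Gamma$ in the same way.

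A polynomial in $H_X$ has two equal diagonal blocks, so both are centered if it is centered. Expand the trace of an alternating product of centered polynomials in $H_L$ and $QH_RQ^*$ into blocks. Each term is a word in $U^{\pm1}$, $V^{\pm1}$ and deterministic matrices. A deterministic matrix standing between a unitary and its inverse is centered. Split the other deterministic matrices into a scalar and a centered part. No unitaries cancel, so the normalized trace tends to $0$ by Voiculescu's theorem \cite{Vo}. Hence the spectral measure of $H_LQH_RQ^*$ tends to $\lambda=\lambda_L\boxtimes\lambda_R$, where $\lambda_X$ is the limiting spectral measure of $H_X$.

\textbf{Step 2: Subordination.} Let $\psi(z)=\int zr/(1-zr)\,d\lambda(r)$, and define $\psi_X$ likewise. By \cite{BeB} there are analytic self-maps $\omega_X$ of $\mathbb C\setminus[0,\infty)$ with
\[
\psi=\psi_L\circ\omega_L=\psi_R\circ\omega_R,\qquad\omega_L\omega_R=z\psi/(1+\psi).
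\]
They commute with conjugation and satisfy $\arg z\le\arg\omega_X(z)<\pi$ for $\operatorname{Im}z>0$.

All three measures are invariant under $r\mapsto1/r$. So $\psi(1/z)=-1-\psi(z)$, and the same holds for $\psi_X$. As $\psi_X$ is injective on the negative axis, $\omega_X(1/z)=1/\omega_X(z)$ there, and hence everywhere. Thus $\omega_X$ preserves the unit circle, and $\omega_X(-e^{-i\phi})=-e^{-i\phi_X}$ with $0<\phi_X\le\phi$. A direct computation gives $\psi(-e^{-i\phi})=-\frac12+\frac i2I_{\tilde\mu}(\phi)$, and similarly for $\psi_X$. This yields the first part of \eqref{circ}. The product relation yields the second modulo $2\pi$, and both of its sides lie in $(0,2\pi)$.

\textbf{Step 3: Closed channels.} In general replace the zeros of $\Gamma^L$ by $\delta$. Since $\|\gamma_R\|^2\le1-\epsilon$, this changes $\tilde t$ by $O(\sqrt\delta)$ in norm, uniformly in $N$. So $\tilde\mu$ exists and is the limit of the corresponding measures as $\delta\to0$. By compactness \eqref{circ} holds with $\phi_X\in[0,\phi]$. If one $\phi_X$ vanished, then $I=0$ and both would vanish, contradicting $\phi>0$.
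\end{proof}

In the critical regime we need $\sum_l1/a_l$ with an error $o(\sqrt N)$. Write $\av{\cdot}=N^{-1}\operatorname{Tr}$.

\begin{lemma}\label{lgap}
Assume \eqref{ass}, \eqref{noout} and $g_A\ge b_B$. There is $\delta_0>0$ with $\PP(\min_la_l\ge\delta_0)\to1$. Moreover, with $g=\av{\Gamma^A}$ and $b=\av{\Gamma^B\gamma_B^{-2}}$,
\begin{equation}\label{trace}
\frac1N\sum_l\frac1{a_l}=\frac{gb}{g-b+gb}+O_\PP(N^{-1}).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{blocks}, and by continuity for closed channels, the $1/a_l$ are the non-zero squared singular values of $(\Gamma^R)^{1/2}(U\gamma_R+\gamma_LV)^{-1}(\Gamma^L)^{1/2}$ whenever the inverse exists. Taking adjoints exchanges $L$ and $R$ in law. So we may use the matrix $(\Gamma^B)^{1/2}F\gamma_B^{-1}U^*(\Gamma^A)^{1/2}$, where
\[
F=(1-CV)^{-1},\qquad C=-\gamma_B^{-1}U^*\gamma_A.
\]
Then $N^{-1}\sum_l1/a_l=\av{\Gamma^BFDF^*}$ with $D=\gamma_B^{-1}U^*\Gamma^AU\gamma_B^{-1}$.

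\textbf{Step 1: A norm bound.} By \eqref{ass} and \eqref{noout}, each of $\gamma_A$ and $\gamma_B^{-1}$ converges strongly. The law of $CV$ does not change if $\gamma_A$ is conjugated by an independent Haar matrix. So by strong asymptotic freeness \cite{CM}, $\|(CV)^k\|\to\|\zeta^k\|$ for each $k$, where $\zeta$ is $R$-diagonal and
\[
\|\zeta\|_2^2=(1-g_A)(1+b_B)\le1-g_A^2.
\]
The spectral radius of an $R$-diagonal element is its $L^2$ norm \cite{HL}. Fix $k$ with $\|\zeta^k\|<1/8$.

The function $\|(CV)^k\|$ is Lipschitz in $(U,V)$ for the Hilbert--Schmidt metric, uniformly in $N$. By concentration on $U(N)$ \cite[Sect.~5.3]{Me}, it exceeds $1/4$ with probability at most $e^{-cN}$. Where it is at most $1/2$, the series $F=\sum_j(CV)^j$ converges and $\|F\|$ is bounded. This proves the first claim.

\textbf{Step 2: Averaging over $V$.} Let $\chi$ be a Lipschitz function of $\|(CV)^k\|$ with values in $[0,1]$, equal to $1$ below $1/4$ and to $0$ above $1/2$. With probability tending to one, $U$ satisfies $\PP(\chi\ne1\mid U)\le e^{-cN/2}$ and $\av{CC^*}\le1-g_A^2/2$. Fix such a $U$, and let $\E$ denote the expectation over $V$.

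Put $G=VF=(V^*-C)^{-1}$, so that $F=1+CG$. Since $\chi$ is invariant under $V\mapsto e^{i\theta}V$, the series for $F$ gives
\begin{equation}\label{phase}
\E[\chi G]=0,\qquad\E[\chi F]=\E[\chi VF^*V^*]=\E[\chi]\cdot1.
\end{equation}
On $U(N)$ the Poincar\'e inequality holds with a constant of order $1/N$ \cite[Sect.~5.3]{Me}. The functions $\chi\av F$, $\chi\av{FDF^*}$ and $\chi\av{\Gamma^BFDF^*}$ have gradient $O(N^{-1/2})$ on $\{\chi=1\}$ and $O(1)$ elsewhere. So their variances are $O(N^{-2})$.

Differentiate the identity $\E[\chi GDG^*]=\mathrm{const}$ along $V\mapsto e^{i\theta E}V$ with $E$ Hermitian. Up to exponentially small terms coming from $\chi$, we obtain
\[
\E[\chi\,GV^*E\,GDG^*]=\E[\chi\,GDG^*E\,VG^*].
\]
By linearity this holds for $E=e_pe_q^*$. Take the $(p,r)$ entry and sum over $p$. The result is the matrix identity
\[
\E[\chi\av F\,GDG^*]=\E[\chi\av{FDF^*}\,VF^*V^*],
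\]
again up to exponentially small terms. Replace the two scalar factors by their means and use \eqref{phase}. With $\varrho=\E[\chi\av{FDF^*}]$ we get $\E[\chi GDG^*]=\varrho\cdot1+O(N^{-1})$ in norm. Hence, by $F=1+CG$ and \eqref{phase},
\[
\E[\chi FDF^*]=D+\varrho\,CC^*+O(N^{-1}).
\]
Taking the trace determines $\varrho$, and therefore
\[
\av{\Gamma^BFDF^*}=\av{\Gamma^BD}+\frac{\av D\,\av{\Gamma^BCC^*}}{1-\av{CC^*}}+O_\PP(N^{-1}).
\]

\textbf{Step 3: Averaging over $U$.} For bounded deterministic $Y,Z$ we have $\av{YU^*ZU}=\av Y\av Z+O_\PP(N^{-1})$. Up to such errors,
\begin{gather*}
\av{\Gamma^BD}=bg,\qquad \av D=(1+b)g,\\
\av{\Gamma^BCC^*}=b(1-g),\qquad \av{CC^*}=(1+b)(1-g).
\end{gather*}
Substitution gives \eqref{trace}.
\end{proof}

\subsection{Proof of Theorem \ref{thard}}
It suffices to verify the hypotheses of Proposition \ref{pfix} in probability. Indeed, let $\varphi:[0,\infty)\to[0,1]$ have compact support. Given $a$, the expectation of $\prod_j(1-\varphi(\theta_Nx_j))$ is the Fredholm series of $\varphi\hat K$. It lies in $[0,1]$, and by Hadamard's inequality it is continuous under locally uniform convergence of $\hat K$. So its average over $a$ converges as well.

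For Part (i), the function
\[
I_{\tilde\mu}(\phi)\tan(\phi/2)=\int\frac{T\sin^2(\phi/2)}{1-T\sin^2(\phi/2)}\,d\tilde\mu
\]
increases strictly from $0$. We claim that it reaches $1$ at some $\phi_*\in(0,\pi)$. If not, then $I<\cot(\phi/2)$ for all $\phi$. By \eqref{circ}, $\phi_L+\phi_R<\pi$, and as $\phi\to\pi$ we have $I\to0$ and $\phi_L+\phi_R\to\pi$. Since $I_{\mu_X}$ is positive and continuous on $(0,\pi)$, along a sequence $(\phi_A,\phi_B)\to(0,\pi)$ for some ordering $(A,B)$ of the leads. Then eventually $\sin\phi_A<\sin\phi_B$, and \eqref{circ} gives
\[
\int\frac{T\,d\mu_A}{1-T\sin^2(\phi_A/2)}>\int\frac{T\,d\mu_B}{1-T\sin^2(\phi_B/2)}.
\]
In the limit $g_A\ge b_B$, contrary to the hypothesis.

At $\phi_*$ we have $I=\cot(\phi_*/2)$, so $\phi_L+\phi_R=\pi$. Hence $y=\sin^2(\phi_L/2)$ solves \eqref{bal}, and $\cot(\phi_*/2)=I_*$. Now
\[
\frac{1+c}{a_l-c}=\frac{(1+c)\tilde\Gamma_l}{1-(1+c)\tilde\Gamma_l}.
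\]
By Lemma \ref{lcirc} and monotonicity, the root $c_N$ exists with probability tending to one and converges to $c_*=-\cos^2(\phi_*/2)$. As $|c_*|/(1+c_*)=I_*^2$, Part (i) follows.

For Part (ii), Lemma \ref{lgap} shows that $\supp\tilde\mu\subset[0,1)$ and $\int T(1-T)^{-1}d\tilde\mu=1$. It also gives
\[
\sum_l\frac1{a_l}-N=(1+o(1))\frac{N(b-g)}{g_A^2}+O_\PP(1),\qquad\frac{\sigma^2}N\to\tilde b:=\int\frac{T\,d\tilde\mu}{(1-T)^2}.
\]
It remains to show that $\tilde b=\varkappa/g_A^4$.

Let $\phi\to\pi$ in \eqref{circ}. Then $I\to0$ and $(\pi-\phi)/(2I)\to1$, and the limit points of $(\phi_A,\phi_B)$ are among $(0,\pi)$ and $(\pi,0)$. In the second case, divide the identity $(\pi-\phi_A)-\phi_B=(\pi-\phi)-2\arctan I$ by $2I$. The limit is $1/b_A-1/g_B=0$, which is impossible because $b_A>g_A=b_B>g_B$. So $(\phi_A,\phi_B)\to(0,\pi)$.

Put $w_A=\tan(\phi_A/2)$, $w_B=\cot(\phi_B/2)$ and $w=\cot(\phi/2)$. Then \eqref{circ} becomes
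\begin{gather*}
I=\int\frac{Tw_A\,d\mu_A}{1+(1-T)w_A^2}=\int\frac{Tw_B\,d\mu_B}{1-T+w_B^2}=\int\frac{Tw\,d\tilde\mu}{1-T+w^2},\\
\arctan w_B-\arctan w_A=\arctan w-\arctan I.
\end{gather*}
Inverting the three odd power series gives
\[
w_B-w_A=\varkappa g_A^{-4}I^3+O(I^5),\qquad w-I=\tilde bI^3+O(I^5).
\]
The last relation now yields $\tilde b=\varkappa/g_A^4$. So Proposition \ref{pfix}(ii) applies with $\theta_N=g_A^2\varkappa^{-1/2}N^{3/2}$ and the stated $\tau$.

For Part (iii), the limit of \eqref{trace} is less than $1$. So the hypotheses of Proposition \ref{pfix}(iii) hold with probability tending to one, for a suitable $\delta_0$. On that event the conditional expected number of $x_j\le x_0$ is at most $x_0e^{-c_0N}$. \qed

\section{On the two limiting kernels}\label{s5}

The kernel $K_{\rm Bes}$ is the Bessel kernel of order zero in the variable $4\xi$. As an example, let $n=N$ with equivalent channels in each lead, and put $d=1/\Gamma^L-1/\Gamma^R$. The three regimes of Theorem \ref{thard} are then $|d|<1$, $|d|=1+O(N^{-1/2})$ and $|d|>1$. In the first, \eqref{bal} gives $y=(1+d)/2$ and
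\[
I_*=\frac{\sqrt{1-d^2}}{1/\Gamma^L+1/\Gamma^R-1}.
\]
For $\Gamma^L=\Gamma^R=\Gamma$ this is $\Gamma/(2-\Gamma)$. That agrees with the behaviour $NI_*/(\pi\sqrt{1-T})$, as $T\to1$, of the mean density computed in \cite{BB96}.

After changing the signs of $u$, $v$ and $\tau$, the kernel $K_{\rm crit}$ is the known critical kernel of the shifted chiral Gaussian ensemble and of non-intersecting squared Bessel paths \cite{DF,KMW,FL}. So the closing of open channels belongs to that universality class. For completeness we check that regime (ii) connects to regime (i).

\begin{prop}
As $\tau\to+\infty$, $\tau^{-1}K_{\rm crit}(\tau;\xi/\tau,\eta/\tau)\to K_{\rm Bes}(\xi,\eta)$, uniformly for bounded $\xi,\eta\ge0$.
\end{prop}

\begin{proof}
Move the line of integration to $v=-\tau+iw$. The pole at $v=u$ contributes
\[
\int_{-\tau}^0{}_0F_1(1;\xi u/\tau)\,{}_0F_1(1;\eta u/\tau)\,du=\tau K_{\rm Bes}(\xi,\eta).
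\]
For $\tau\ge1$ the remaining integrand has modulus at most
\[
\frac{\exp\big(-\tfrac12(u+\tau)^2-\tfrac12w^2+2\sqrt{\eta(1+|w|)}\big)}{|u+\tau-iw|},
\]
whose integral is bounded independently of $\tau$.
\end{proof}

\end{document}
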